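\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Local Graph Features Predict the Epidemic Curve\\ up to a Sharp Spectral Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On expanders, the probability and the final size of an outbreak can be estimated from a few local samples, as shown by Alimohammadi, Borgs and Saberi. We ask whether the same is true of the \emph{epidemic curve}, the fraction infected as a function of time, when the epidemic starts from a single case. The answer is governed by a second threshold.

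Let $r$ be the growth rate of the disease, $T$ its generation time, and $\rho$ the normalized second eigenvalue of the network, and put $h(\rho)=2\sqrt{1-\rho^2}\,\operatorname{artanh}\sqrt{1-\rho^2}$. On every network of many weak contacts whose leading eigenvector is flat, we prove that if $rT<h(\rho)$, then a major outbreak follows, up to a time shift, a curve that a local algorithm computes in constant time. The same holds on every locally tree-like $d$-regular graph if $rT<\frac d{d-2}h(\rho)$. Both thresholds are exact for infinitely many $\rho$. Above them there are expanders with the same local structure on which outbreaks rise more slowly, so no local algorithm can predict the curve.

For example, the classical SIR equations describe a major outbreak from one case on every regular graph of growing degree with $\rho\le0.76$, whatever the value of $R_0$. They fail on some such graphs with $\rho=2\sqrt2/3$ as soon as $R_0\ge1.31$.
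\end{abstract}

{\footnotesize\textbf{Keywords:} Epidemic curve, local algorithms, expanders, spectral gap, first-passage percolation, Kermack--McKendrick equation.}

\section{Introduction}

Planning for an epidemic requires more than its final size. One also needs to know how quickly cases will accumulate and how high the peak will be. This information is contained in the epidemic curve.

Alimohammadi, Borgs and Saberi \cite{ABS} proposed to forecast epidemics by sampling neighborhoods of random nodes, without fitting a random graph model. They proved that on expanders this gives the probability and the final size of an outbreak. Later work obtained the curve from local data as well \cite{ABHS,CR,MHZ}, assuming that a positive fraction of the population is infected at the start. That assumption skips the period in which one case grows into a visible fraction, and during this period the infection travels farther than any local sample can see. For a single initial case, limiting curves are known in specific random models such as the configuration model \cite{BR,JLW}.

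We show that expansion alone does not determine the curve, and we find how much expansion does. We first describe the model and then state the algorithm and the two main theorems.

\medskip
\emph{The disease.} Let $A$ be a finite, absolutely continuous measure on $(0,\infty)$ with total mass $R_0>1$. It gives the expected number of transmissions at each age of infection. Write $\hat A(\theta)=\int e^{-\theta\tau}A(d\tau)$. The \emph{growth rate} $r>0$ and the \emph{generation time} $T$ are defined by
\[
\hat A(r)=1,\qquad T=\int\tau e^{-r\tau}A(d\tau).
\]
Jensen's inequality gives $rT<\log R_0$.

\medskip
\emph{The network.} We consider deterministic sequences of networks on $n\to\infty$ nodes, of either of two kinds.

In a \emph{sparse} network, $G_n$ is a $d$-regular graph, where $d\ge3$ is fixed and $R_0\le q:=d-1$. For each $k$, all but $o(n)$ nodes have a tree as their $k$-neighborhood. Each edge has an independent transmission delay, with law $A/q$ on $(0,\infty)$ and the remaining mass at $\infty$. We let $W$ be the adjacency matrix divided by $d$. The model of \cite{ABS}, with infection rate $\beta$ and recovery after one unit of time, is the case $A(d\tau)=q\beta e^{-\beta\tau}\one_{\tau\le1}d\tau$.

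In a \emph{diffuse} network, $W=(w_{yv})$ is any symmetric nonnegative matrix whose largest entry tends to $0$. Its top eigenvalue is $1$, with an eigenvector $\varphi$ satisfying $1\le\varphi\le C_0$ for a constant $C_0$. Short cycles, communities and unequal contact rates are allowed. The nodes have i.i.d.\ random infectivity profiles $A_y$. These are absolutely continuous measures with mean $A$, and their total mass $|A_y|$ has an exponential moment. Once infected, $y$ contacts $v$ according to a Poisson process with intensity $w_{yv}A_y$. Random latent and infectious periods are included in this description.

In both cases we assume that the second largest eigenvalue of $W$ is at most $\rho+o(1)$, where $0\le\rho<1$. A set of $o(n)$ \emph{seeds}, for instance a single node, is infected at time $0$. Let $F_n(t)$ be the fraction of nodes infected by time $t$, and let $t_n(a)=\inf\{t:F_n(t)\ge a\}$.

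\medskip
\emph{The threshold.} With $h$ as in the abstract and $h(0)=\infty$, put
\[
H=\frac d{d-2}\,h(\rho)\quad\text{(sparse)},\qquad H=h(\rho)\quad\text{(diffuse)}.
\]
We will use the value $h(2\sqrt{b-1}/b)=\frac{b-2}b\log(b-1)$ for $b\ge3$.

\medskip
\textbf{Algorithm for estimating the curve.} The algorithm traces contacts backward in time from a random node and stops at a random moment.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1} (parameter $\eta>0$). Draw a uniform node $v$ and put $(v,0)$ in a queue. While the queue is nonempty:
\begin{enumerate}
\item Remove the entry $(y,t)$ with the smallest $t$. With probability $\eta$, return $t$.
\item \emph{Sparse case:} for each neighbor $z$ of $y$, except the one from which $y$ was reached, draw a delay $\tau$, and add $(z,t+\tau)$ if $\tau<\infty$.

\emph{Diffuse case:} add $(z,t+\tau)$ for each point $(z,\tau)$ of a Poisson process with intensity $w_{yz}A(d\tau)$.
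\end{enumerate}
If the queue empties, return $\infty$. All draws are independent.}}
\end{center}

Let $F_n^\eta(t)$ be the probability that the output is at most $t$. A run examines at most $1/\eta$ entries on average. With probability $1-\eps$, the empirical distribution of $O(\eps^{-2}\log(1/\eps))$ runs is uniformly within $\eps$ of $F_n^\eta$. Neither cost depends on $n$.

\begin{theorem}\label{thm:local}
Suppose that $rT<H$. For every $\eps>0$ there are $\eta_0>0$ and $n_0$ such that the following holds for $0<\eta\le\eta_0$ and $n\ge n_0$. With probability at least $1-\eps$, either $F_n(\infty)\le\eps$, or there is a random shift $\sigma$ with
\[
\sup_{t\in\mathbb R}\,|F_n(\sigma+t)-F_n^\eta(t)|\le\eps .
\]
\end{theorem}

The condition compares two rates. In one generation the number of cases is multiplied by $e^{rT}$, while the region over which they are spread grows by a factor of at least $e^H$. If $rT<H$, the cases thin out, and the epidemic forgets where it began before it becomes visible. If $rT>H$, it may exhaust the susceptibles around it and advance as a wave.

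Call a network \emph{homogeneous} if it is sparse, or diffuse with $\varphi\equiv1$. The curve is then explicit. With $A*f(t)=\int f(t-\tau)A(d\tau)$, consider
\begin{equation}\label{eq:scalar}
\begin{aligned}
1-f&=(1-A*f/q)^q,& 1-F&=(1-A*f/q)^d&&\text{(sparse)},\\
1-f&=e^{-A*f},& F&=f&&\text{(diffuse)}.
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:hom}
Up to translation, \eqref{eq:scalar} has exactly one nonzero nondecreasing solution $f:\mathbb R\to[0,1]$ with $f(-\infty)=0$, and $e^{-rt}F(t)$ has a positive finite limit as $t\to-\infty$. On homogeneous networks with $rT<H$, Theorem~\ref{thm:local} holds with $F$ in place of $F_n^\eta$.
\end{corollary}

\textbf{The threshold is sharp.} Above the threshold the prediction can fail, even when the seed is chosen at random.

\begin{theorem}\label{thm:sharp}
Let $b\ge3$ be an integer and $\rho=2\sqrt{b-1}/b$. In the sparse case, let $d\ge b^2$ be a multiple of $b$. If $rT>H$, then there are $c>0$ and a sequence of homogeneous networks, all of them regular graphs with equal edge weights, with the following property. For the epidemic started at a uniformly random node, with probability at least $c$,
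\[
F_n(\infty)\ge c\qquad\text{and}\qquad\inf_\sigma\,\sup_t\,|F_n(\sigma+t)-F(t)|\ge c .
\]
\end{theorem}

\subsection{Application: Sparse Expanders}

If $\rho=2\sqrt{d-1}/d$, then $H=\log(d-1)>rT$. So the curve is $F$ on every locally tree-like Ramanujan sequence, and on random regular graphs, for all choices of $A$. On any other sparse sequence with $\rho<1$, the curve is $F$ whenever $1<R_0\le e^H$. In the model of \cite{ABS}, the fraction currently infectious is $F_n(t)-F_n(t-1)$, so the height of the peak is predicted too.

Now take $b=3$ and $d=9$, so that $H=\frac37\log2<0.3$. In the model of \cite{ABS} we have $rT\to7/8$ as $\beta\to\infty$, and Theorem~\ref{thm:sharp} applies for large $\beta$. An algorithm that inspects a bounded number of bounded neighborhoods of random nodes cannot distinguish the graphs of that theorem from random $9$-regular graphs. Hence \emph{no such algorithm predicts the epidemic curve on all expanders}, although one does predict the final size.

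\subsection{Application: The Classical SIR Equations}

Let $G_n$ be any regular graph whose degree $d_n$ tends to infinity, however slowly. Suppose that infection crosses each edge at rate $\beta/d_n$ and that nodes recover at rate $\gamma<\beta$. This is a homogeneous diffuse network with $A(d\tau)=\beta e^{-\gamma\tau}d\tau$, and $rT=1-1/R_0$. The function $S=1-F$ is the susceptible fraction in the Kermack--McKendrick equations \cite{KM}
\[
S'=-\beta SI,\qquad I'=\beta SI-\gamma I,\qquad (S,I)(-\infty)=(1,0).
\]
These equations therefore describe every major outbreak provided that $1-1/R_0<h(\rho)$. Since $h(0.76)>1$, this holds for all $R_0>1$ when $\rho\le0.76$. Since $h(2\sqrt2/3)=\frac13\log2$, the equations can fail when $\rho=2\sqrt2/3$ and $R_0\ge1.31$.

\subsection{Other Related Work}

\paragraph{Epidemic curves.} The sparse equation in \eqref{eq:scalar} is the message-passing equation of Karrer and Newman \cite{KN}. Barbour and Reinert \cite{BR} obtain curves in random models by matching forward and backward branching processes. Existence and uniqueness for the scalar diffuse equation are due to Diekmann \cite{Die}, and our use of exponential weights follows Diekmann and Kaper \cite{DK}. Keliger \cite{Kel} proved that deterministic SIS dynamics on a given network forget small initial conditions. The difficulty here is to obtain such a statement uniformly over networks, where a small initial condition may saturate part of the graph.

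\paragraph{Waves on trees.} Hoffman and Holzer \cite{HH} found that saturation can slow the growth of the total population for the Fisher--KPP equation on a regular tree. Besse and Faye \cite{BF} study SIR waves on trees. The same mechanism underlies Theorem~\ref{thm:sharp}.

\paragraph{Entropy and spectral radius.} Gou\"ezel, Math\'eus and Maucourant \cite{GMM} proved that $h(\rho)$ is the sharp lower bound on the entropy of a symmetric random walk on a group with spectral radius $\rho$. Lemma~\ref{lem:mix} is an $L^s$ version for finite chains, proved through an inequality of Stroock--Varopoulos type. We compare simple and non-backtracking walks as Lubetzky and Peres do in \cite{LP}.

\section{Proof of the Locality of the Epidemic Curve}

Section~\ref{sec:eq} introduces a nonlinear equation on the network. Sections~\ref{sec:growth} and~\ref{sec:unique} show that, below the threshold, all approximate solutions that start small agree up to a time shift. Section~\ref{sec:couple} shows that the epidemic is described by such a solution, and Section~\ref{sec:alg} compares it with the algorithm. The constants $C$ and $c$ may change from line to line and never depend on $n$.

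\subsection{The Message-Passing Equation}\label{sec:eq}

We define a Markov matrix $Q$ on a set $X$, with stationary law $\pi$.
\begin{itemize}
\item In the sparse case, $X$ is the set of directed edges and $\pi$ is uniform. We put $Q((y,v),(z,y))=1/q$ for each neighbor $z\ne v$ of $y$.
\item In the diffuse case, $X$ is the set of nodes, $\pi(v)\propto\varphi_v^2$, and $Q(v,y)=w_{vy}\varphi_y/\varphi_v$.
\end{itemize}
We write $\|\cdot\|_s$ for the norm of $L^s(\pi)$.

A \emph{profile} is a function $u:X\times\mathbb R\to[0,1]$ that is nondecreasing in time. Its \emph{mass} at time $t$ is $\|u(t)\|_1$. Put $Lu=Q(A*u)$. In the sparse case, define
\[
\Psi u(y,v)=1-\prod_{z\sim y,\,z\ne v}\Big(1-\frac{A*u(z,y)}q\Big),\qquad
\Phi[u]=\frac1n\sum_v\Big[1-\prod_{y\sim v}\Big(1-\frac{A*u(y,v)}q\Big)\Big].
\]
In the diffuse case, define
\[
\Psi u=\frac{1-e^{-\varphi Lu}}\varphi,\qquad\Phi[u]=\frac1n\sum_v\varphi_v\Psi u(v).
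\]
The function $\Phi[u]$ is the curve associated with $u$. Since $Lu\le R_0$, the definitions give, for $1\le s\le2$,
\begin{gather}
0\le Lu-\Psi u\le C(Lu)^s,\qquad(\Psi u-\Psi\tilde u)_+\le L(u-\tilde u)_+,\label{eq:psi}\\
c\|\Psi u\|_1\le\Phi[u]\le C\|\Psi u\|_1,\qquad|\Phi[u]-\Phi[\tilde u]|\le C\,A*\|u-\tilde u\|_1.\label{eq:phi}
\end{gather}
The curves $\Phi[u]$ are uniformly equicontinuous in time, because $A$ has a density.

Call $u$ an \emph{$\eps$-solution} if $\|\Psi u(t)-u(t)\|_1\le\eps$ for all $t$. Call it an \emph{$\eps$-supersolution} if $\|(\Psi u(t)-u(t))_+\|_1\le\eps$ for all $t$.

The next lemma extracts what we need from the spectral gap. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mix}
(i) Let $H'<H$, and let $s>1$ be close enough to $1$. For all large $k$ and $n$, and all $g\ge0$,
\[
\|Q^kg\|_s\le e^{-(1-1/s)H'k}\|g\|_s+C_k\|g\|_1 .
\]
(ii) For large $n$ and all $g$, we have $\|g-\pi g\|_2^2\le C\langle g,g-Qg\rangle_\pi$.
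\end{lemma}

Let $\kappa(d\tau)=e^{-r\tau}A(d\tau)$. This is a probability measure with mean $T$ and finite variance.

\subsection{Small Solutions Grow}\label{sec:growth}

A profile of small mass can be close to $1$ on its support, where the equation is far from linear. We therefore scale it down by a constant factor and show that it then stays in the linear regime.

\begin{lemma}\label{lem:growth}
Let $0<\theta<\min(r,H/T)$. There are $\eps_0>0$ and $n_1$ with the following property. For every $\delta\in(0,1)$ there is $\eps>0$ such that, for $n\ge n_1$, every $\eps$-supersolution satisfies
\[
\|u(t)\|_1\ge\delta\quad\Longrightarrow\quad\big\|u\big(t+\theta^{-1}\log(1/\delta)\big)\big\|_1\ge2\eps_0 .
\]
\end{lemma}

\begin{proof}
Fix $H'\in(\theta T,H)$, and take $s$ from Lemma~\ref{lem:mix}. We have $A^{*k}(d\tau)=e^{r\tau}\kappa^{*k}(d\tau)$. By the central limit theorem we can fix $k$ so large that Lemma~\ref{lem:mix}(i) holds and
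\[
\Gamma:=e^{\theta Tk}\le A^{*k}[0,kT].
\]

Given $w:X\to[0,1]$ and a time $t'$, let $\bar w$ be the profile $w\one_{[t',\infty)}$, and set
\[
w^+=\frac\Gamma{A^{*k}[0,kT]}\,\Psi^k\bar w(t'+kT).
\]
Then $0\le w^+\le1$, and we claim that
\begin{gather}
w^+\le\Gamma Q^kw,\qquad\|w^+\|_1\ge\Gamma\|w\|_1-C\|w\|_s^s,\label{eq:step1}\\
\|(w^+-u(t'+kT))_+\|_1\le C\big(\|(w-u(t'))_+\|_1+\eps\big).\label{eq:step2}
\end{gather}
The first bound follows from $\Psi^k\bar w\le L^k\bar w$ and $L^k\bar w(t'+kT)=A^{*k}[0,kT]\,Q^kw$. For the second, write
\[
L^k\bar w-\Psi^k\bar w=\sum_{j<k}L^{k-1-j}(L-\Psi)\Psi^j\bar w .
\]
By \eqref{eq:psi}, each term has mass at most $C\|w\|_s^s$ at every time. For \eqref{eq:step2}, apply the second part of \eqref{eq:psi} $k$ times.

Let $\xi\in(0,1)$ be a small constant, and put $w_0=\xi\delta\,u(t)/\|u(t)\|_1$. Then $w_0\le u(t)$, $\|w_0\|_1=\xi\delta$ and $\|w_0\|_s^s\le\xi^s\delta$. Define $w_{j+1}=w_j^+$, using $t'=t+jkT$. Iterating Lemma~\ref{lem:mix}(i) and \eqref{eq:step1} gives
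\[
\|w_j\|_s\le\Gamma^j\big(e^{-(1-1/s)H'kj}\|w_0\|_s+C\|w_0\|_1\big),
\]
and hence
\[
\Gamma^{-j}\|w_j\|_s^s\le C\xi^s\delta\,\Big(e^{-(s-1)(H'-\theta T)kj}+(\Gamma^j\delta)^{s-1}\Big).
\]
Let $J$ be the largest integer with $\Gamma^J\delta\le1$. The sum of the last display over $j<J$ is at most $C\xi^s\delta$, with $C$ independent of $\delta$ and $\xi$. So, for a small enough constant $\xi$, \eqref{eq:step1} gives
\[
\|w_J\|_1\ge\Gamma^J(\xi\delta-C\xi^s\delta)\ge\frac\xi{2\Gamma}.
\]
If $\eps$ is small in terms of $J$, then \eqref{eq:step2} gives $\|u(t+JkT)\|_1\ge\xi/(4\Gamma)$. Finally, $JkT\le\theta^{-1}\log(1/\delta)$, so we can take $\eps_0=\xi/(8\Gamma)$.
\end{proof}

\subsection{Uniqueness up to a Time Shift}\label{sec:unique}

Assume now that $rT<H$, and fix $H'\in(rT,H)$. As $s\downarrow1$, we have $\log\hat A(r/s)=(1-1/s)rT+o(s-1)$. So we can choose $s\in(1,2)$ as in Lemma~\ref{lem:mix}, and then $\theta<r$, such that
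\begin{equation}\label{eq:choice}
\log\hat A(\theta/s)<(1-1/s)H',\qquad s\theta>r .
\end{equation}
Let $\eps_0$ be given by Lemma~\ref{lem:growth} for this $\theta$. Any smaller value also works.

Call a sequence of profiles $u_n$ \emph{centered} if $u_n$ is an $o(1)$-solution and its mass converges pointwise to a function $M$ with $M\le\eps_0$ on $(-\infty,0)$ and $M\ge\eps_0$ on $(0,\infty)$.

\begin{proposition}\label{prop:unique}
(a) For every centered sequence there is $m_0>0$ with
\[
\lim_{t\to-\infty}\limsup_{n\to\infty}\|e^{-rt}u_n(t)-m_0\|_1=0 .
\]
(b) For any two centered sequences on the same networks, there is $\sigma$ such that $\|u_n(t+\sigma)-\tilde u_n(t)\|_1\to0$ for every $t$.
\end{proposition}

\begin{proof}
Profiles are bounded and $A$ is finite. We may therefore pass limits and upper limits in $n$ through convolutions with $A$.

\emph{Step 1: decay of the mass.} If $0<\delta<M(t)$, then Lemma~\ref{lem:growth} forces $t+\theta^{-1}\log(1/\delta)\ge0$. Hence $M(t)\le e^{\theta t}$ for all $t$.

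\emph{Step 2: decay of the $L^s$ norm.} Let $N(t)=\limsup_n\|u_n(t)\|_s$. We claim that, for $\theta'\in[\theta,r]$,
\begin{equation}\label{eq:boot}
\sup_te^{-\theta't}M(t)<\infty\quad\Longrightarrow\quad\sup_te^{-\theta't}N(t)<\infty .
\end{equation}
The function $(u_n-L^ku_n)_+$ is at most $1$ and tends to $0$ in $L^1$, so it tends to $0$ in $L^s$. For a large fixed $k$, Lemma~\ref{lem:mix}(i) now gives
\[
N\le A^{*k}*(\vartheta N+C_kM),\qquad\vartheta=e^{-(1-1/s)H'k}.
\]
By \eqref{eq:choice}, $\vartheta\hat A(\theta')^k\le\vartheta\hat A(\theta/s)^k<1$. Iterate the displayed inequality. The term containing $N$ tends to zero, because $N\le M^{1/s}\le e^{\theta t/s}$. The other terms form a geometric series bounded by $Ce^{\theta't}$. This proves \eqref{eq:boot}. In particular, $N(t)\le Ce^{\theta t}$.

\emph{Step 3: the exact rate.} By \eqref{eq:psi} and Step 2,
\[
E(t):=\lim_n\|Lu_n(t)-u_n(t)\|_1=A*M(t)-M(t)\le C\min(1,e^{s\theta t}).
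\]
Put $m(t)=e^{-rt}M(t)$ and $\mathcal E(t)=e^{-rt}E(t)$. Then $m=\kappa*m-\mathcal E$. Since $s\theta>r$, we have $0\le\mathcal E(t)\le Ce^{-c|t|}$.

The renewal measure $U=\sum_{j\ge0}\kappa^{*j}$ gives bounded mass to unit intervals. So $U*\mathcal E$ is bounded and tends to $0$ at $-\infty$. The function $g=m+U*\mathcal E$ is nonnegative and locally bounded, and $g=\kappa*g$. By Deny's theorem \cite{Deny}, when $\kappa$ has a density, such a function is a mixture of the exponentials $e^{at}$ with $\int e^{-a\tau}\kappa(d\tau)=1$. Here only $a=0$ qualifies, so $g$ is a constant $m_0$. It follows that $m\le m_0$, that $m(-\infty)=m_0$, and that $m_0>0$. By \eqref{eq:boot} with $\theta'=r$, we also have $N(t)\le Ce^{rt}$.

\emph{Step 4: the profile is flat.} Let $v_n(t)=e^{-rt}u_n(t)$. Iterating the definition of $E$ gives, for every $k$,
\[
\limsup_n\|v_n(t)-Q^k\kappa^{*k}*v_n(t)\|_1\le U*\mathcal E(t).
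\]
Apply $Q$ to this estimate, and compare with the estimate for $k+1$. We get
\[
\limsup_n\|Qv_n(t)-v_n(t)\|_1\le2\,U*\mathcal E(t)+m_0\,|\kappa^{*k}-\kappa^{*(k+1)}|(\mathbb R).
\]
The last term tends to $0$ as $k\to\infty$, by the local limit theorem in total variation. So the left side tends to $0$ as $t\to-\infty$.

For $g\ge0$, let $g_K=\min(g,K)$. Then $Qg_K\le g_K+|Qg-g|$. Since $Qg_K$ and $g_K$ have the same mean, $\|Qg_K-g_K\|_1\le2\|Qg-g\|_1$. Applying Lemma~\ref{lem:mix}(ii) to $g_K$, we obtain
\[
\|g-\pi g\|_1\le C\big(K\|Qg-g\|_1\big)^{1/2}+2K^{1-s}\|g\|_s^s .
\]
Take $g=v_n(t)$, and let $n\to\infty$, then $t\to-\infty$, then $K\to\infty$. This proves (a).

\emph{Step 5: comparison.} Shift $u_n$ in time so that the two sequences have the same constant $m_0$. Let $D(t)=e^{-rt}\limsup_n\|u_n(t)-\tilde u_n(t)\|_1$. Then $D\le2m_0$, and $D(-\infty)=0$ by (a). By \eqref{eq:psi}, $D\le\kappa*D$. Hence $D\le\kappa^{*k}*D$, which tends to $0$ pointwise as $k\to\infty$. This proves (b).
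\end{proof}

\subsection{Coupling the Epidemic to the Equation}\label{sec:couple}

The three lemmas in this section do not assume that $rT<H$. Let $I(t)$ be the set of nodes infected by time $t$, and let $t_y$ be the infection time of $y$.

\begin{lemma}\label{lem:diffuse}
Consider diffuse networks. For every $\eps>0$ there is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn}$ there is an $\eps$-solution $u$, vanishing at negative times, with $\sup_t|F_n(t)-\Phi[u](t)|\le\eps$.
\end{lemma}

\begin{proof}
We use Sellke's construction \cite{Sel}. Give the nodes independent rate-one exponential thresholds $Z_v$. A node $v$ that is not a seed lies in $I(t)$ exactly when
\[
Z_v\le g_v(t):=\sum_yw_{vy}A_y[0,t-t_y].
\]
Put $f=1-e^{-g}$ and $u=f/\varphi$. Write $[x]=n^{-1}\sum_v|x_v|$, which is comparable to $\|x\|_1$. The row and column sums of $W$ are at most $C_0$, so $[Wx]\le C_0[x]$.

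We first show that, for each fixed interval $J$ and each $\xi>0$, outside an event of exponentially small probability,
\begin{equation}\label{eq:lln}
\big[W(A_\cdot(J)\one_{I(t)})-A(J)Wf(t)\big]+\big|F_n(t)-[f(t)]\big|\le C\xi\qquad\text{for all }t.
\end{equation}
Choose $K\ge1$ with $\EE(|A_y|-K)_+\le\xi^2/K^2$. By Cram\'er's theorem we may assume that the average of $(|A_y|-K)_+$ is at most $2\xi^2/K^2$. Then each $g(t)$ is within $2C_0\xi^2/K^2$ of some $Wx$ with $0\le x\le K$.

These functions $Wx$ admit a small net. Let $\omega=\max w_{vy}$. Independently for each $y$, replace $x_y$ by $K/\sqrt\omega$ with probability $\sqrt\omega\,x_y/K$, and by $0$ otherwise. Each coordinate of $Wx$ keeps its mean and acquires variance at most $C_0K^2\sqrt\omega$. By Markov's inequality, some outcome has at most $3\sqrt\omega\,n$ nonzero entries and moves $Wx$ by $o(1)$. So there is a deterministic family $\mathcal N$ of $e^{o(n)}$ nonnegative functions such that every $g(t)$ is within $3C_0\xi^2/K^2$ of some $g'\in\mathcal N$.

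Let $a_y=\min(A_y(J),K)$, with mean $\bar a$. For a fixed $g'\in\mathcal N$, consider the three quantities
\[
\big[W(a\one_{Z\le g'})-\bar a\,W(1-e^{-g'})\big],\qquad\big|[\one_{Z\le g'}]-[1-e^{-g'}]\big|,\qquad[\one_{|Z-g'|\le\xi/K}].
\]
The first two have mean $o(1)$, by a variance bound, and the third has mean at most $2\xi/K$. Each changes by $O(K/n)$ when one pair $(Z_y,A_y)$ changes. By McDiarmid's inequality and a union bound, we may assume that all three are at most $3\xi/K$ for every $g'\in\mathcal N$. If $g'$ approximates $g(t)$ as above, then $|g(t)-g'|>\xi/K$ on a fraction at most $3C_0\xi/K$ of the nodes. Hence $I(t)$ and $\{Z\le g'\}$ differ on a fraction $O(\xi/K)$, and \eqref{eq:lln} follows.

Now choose $0=\tau_0<\dots<\tau_m=\infty$ so that each $J_i=(\tau_{i-1},\tau_i]$ has $A(J_i)\le\eps'$. The vector $g(t)$ lies between
\[
\sum_iW\big(A_\cdot(J_i)\one_{I(t-\tau_i)}\big)\quad\text{and}\quad\sum_iW\big(A_\cdot(J_i)\one_{I(t-\tau_{i-1})}\big).
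\]
By \eqref{eq:lln}, these are within $Cm\xi$ of $\sum_iA(J_i)Wf(t-\tau_i)$ and $\sum_iA(J_i)Wf(t-\tau_{i-1})$. The latter two sums enclose $W(A*f)(t)$, and they differ by at most $C_0\eps'$ because $f$ is monotone. Thus $[g(t)-W(A*f)(t)]\le C(\eps'+m\xi)$ for all $t$. Since $W(A*f)=\varphi Lu$, the lemma follows on choosing first $\eps'$ and then $\xi$ small.
\end{proof}

In sparse networks the equation is directly valid only over bounded time intervals. We must therefore rule out an epidemic that lingers at a small positive density.

\begin{lemma}\label{lem:stall}
There is $a_0>0$, depending only on $A$, $\rho$ and $d$ or $C_0$, with the following property. For every $\delta>0$ there are $\ell<\infty$ and $c>0$ such that, for large $n$,
\[
\PP\big(t_n(\delta)<\infty,\ t_n(a_0)>t_n(\delta)+\ell\big)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
In the diffuse case this follows from Lemmas~\ref{lem:diffuse} and~\ref{lem:growth} together with \eqref{eq:phi}.

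In the sparse case, call an edge open if its delay is finite. The open edges form bond percolation $G_n(p)$ with $p=R_0/q>1/q$. Let $\zeta(p)$ be the percolation probability of the $d$-regular tree. It is continuous, and positive for $p>1/q$. Let $N_K$ count the nodes in clusters of size at least $K$. Then $\lim_K\lim_n\EE N_K/n=\zeta(p)$. Changing one edge changes $N_K$ by at most $2K$, so deviations of order $n$ are exponentially unlikely.

We first use the sprinkling argument of \cite{AlBS} to bound the largest cluster $\mathcal C_1$. For all $p>1/q$ and $0<\delta<\zeta(p)/2$,
\begin{equation}\label{eq:tail}
\PP\big(|\mathcal C_1|\le(\zeta(p)-\delta)n\big)\le e^{-cn}.
\end{equation}
Choose $p'<p$ with $\zeta(p')>\zeta(p)-\delta/2$. We may assume that $N_K\ge(\zeta(p)-\delta/2)n$ in $G_n(p')$. On the event in \eqref{eq:tail}, the clusters of $G_n(p')$ of size at least $K$ can be split into two groups, each with at least $\delta n/4$ nodes, that are not connected in $G_n(p)$. By the spectral gap and Menger's theorem, any two such groups are joined by $c_1n$ edge-disjoint paths, where $c_1$ does not depend on $K$. At least half of these paths have length at most $d/c_1$. So the probability of such a split is at most
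\[
2^{n/K}\exp\big(-(p-p')^{d/c_1}c_1n/2\big).
\]
Taking $K$ large proves \eqref{eq:tail}.

Now let $p=R_0/q$, $\zeta=\zeta(p)$ and $a_0=\zeta/4$, and assume $\delta<a_0$. For a large $K$ we may assume that $N_K\le(\zeta+\delta/4)n$. Suppose that, for some $t$, we have $\delta\le F_n(t)\le a_0$ and at most $\gamma n$ open edges leave $I(t)$. Every node of $I(t)$ is connected to a seed, so all but $o(n)$ of them are counted by $N_K$. After deleting the open edges that leave $I(t)$, every cluster therefore has at most $(\zeta-\delta/2)n$ nodes.

Choose $\xi>0$ with $\zeta((1-\xi)p)\ge\zeta-\delta/4$, and delete each open edge independently with probability $\xi$. All the edges above are deleted with probability at least $\xi^{\gamma n}$. By \eqref{eq:tail} applied at $(1-\xi)p$, the probability that such a $t$ exists is at most $\xi^{-\gamma n}e^{-cn}$. This is exponentially small if $\gamma$ is small.

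For a large $\ell_0$, we may also assume that at most $\gamma n/2$ edges have a finite delay greater than $\ell_0$. Then $F_n(t+\ell_0)\ge F_n(t)+\gamma/(2d)$ whenever $\delta\le F_n(t)\le a_0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:sparse}
Consider sparse networks, and fix $\delta>0$ and $\ell<\infty$. With probability tending to $1$, either $t_n(\delta)=\infty$, or there is a $C\delta$-solution $u$, vanishing at negative times, with
\[
|F_n(t)-\Phi[u](t)|\le C\delta\qquad\text{for all }t\le t_n(\delta)+\ell .
\]
Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Suppose that $t^*=t_n(\delta)<\infty$, and let $I=I(t^*)$. Almost surely $|I|=\lceil\delta n\rceil$. Condition on $I$ and on the delays of all edges that meet $I$. The other delays remain independent, with their original law. For $z\notin I$, let $\sigma_z\in[t^*,\infty]$ be the first time at which $z$ is reached directly from $I$. A node $v\notin I$ is infected by time $t$ exactly when some path from $v$ to a node $z$ avoids $I$ and has total delay at most $t-\sigma_z$. The path may be trivial.

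Let $u(y,v)(t)$ be the probability of the same event for $y$, in the tree of non-backtracking paths that start at $y$ and do not step first to $v$. The edges of this tree carry fresh independent delays. If $y$ is neither in $I$ nor adjacent to $I$, then independence of the subtrees gives $u(y,v)=\Psi u(y,v)$. So $u$ is a $C\delta$-solution. Likewise, if $v$ is neither in $I$ nor adjacent to $I$, then its term in $\Phi[u]$ is the probability of this event in the full tree of non-backtracking paths from $v$.

Choose $k$ with $2A^{*k}[0,\ell]\le\delta$. Both in $G_n$ and in the tree, the probability that some $k$-edge path from $v$ avoiding $I$ has total delay at most $\ell$ is at most $\delta$. Outside this event, and for $t\le t^*+\ell$, only shorter paths matter. Their joint law is the same in $G_n$ and in the tree if the $k$-neighborhood of $v$ is a tree.

These events depend only on the $k$-neighborhood of $v$, so McDiarmid's inequality applies to the number of $v$ for which they occur. This gives the bound at any fixed finite set of times $t-t^*\in[0,\ell]$. Monotonicity and the equicontinuity of $\Phi[u]$ extend it to the whole interval. For $t<t^*$, we have $F_n(t)<\delta$ and $\Phi[u](t)=0$.
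\end{proof}

\subsection{Analysis of Algorithm 1}\label{sec:alg}

Define a profile $u^\eta$ as follows. In the sparse case, $u^\eta(y,v)(t)$ is the probability that the algorithm, started at $y$ as if it had come from $v$, returns a value at most $t$. In the diffuse case, $u^\eta(v)(t)$ is this probability for a start at $v$, divided by $\varphi_v$. Conditioning on the first step shows that
\[
0\le u^\eta-\Psi u^\eta\le\eta,\qquad|F_n^\eta-\Phi[u^\eta]|\le\eta,\qquad\|u^\eta(0)\|_1\ge c\eta .
\]
In particular, $u^\eta$ is a $0$-supersolution. By Lemma~\ref{lem:growth}, its mass eventually exceeds $\eps_0$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that the theorem fails for some $\eps$. Then, along a subsequence and for some $\eta_n\to0$, both alternatives fail with probability greater than $\eps$. Apply Lemmas~\ref{lem:diffuse}--\ref{lem:sparse} with error parameters that tend to zero slowly. We find outcomes for which both alternatives fail, $t_n(a_0)<\infty$, and there are $o(1)$-solutions $u_n$ with
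\[
|F_n-\Phi[u_n]|=o(1)\quad\text{on }(-\infty,\,t_n(a_0)+\ell_n],\qquad\ell_n\to\infty .
\]
In the diffuse case, $\ell_n=\infty$. In the sparse case we may also require $F_n(\infty)\le\zeta+o(1)$, since $nF_n(\infty)\le N_K+o(n)$ for every $K$.

Take $\eps_0$ small compared with $a_0$. By \eqref{eq:phi}, the mass of $u_n$ reaches $\eps_0$ no later than $t_n(a_0)$. Shift $u_n$ and $F_n$ so that it first does so at time $0$. Shift $\tilde u_n=u^{\eta_n}$ and $F_n^{\eta_n}$ in the same manner. By Helly's theorem, both sequences of profiles are centered along a further subsequence.

Proposition~\ref{prop:unique}(b), \eqref{eq:phi} and equicontinuity show that, after one more shift, $F_n-F_n^{\eta_n}\to0$ uniformly on compact intervals. Both curves are small near $-\infty$, by Proposition~\ref{prop:unique}(a). It remains to show that neither curve has a late rise. The convergence is then uniform on $\mathbb R$, which contradicts our choice of outcomes.

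In the sparse case, $\tilde u_n$ is constant in space, so its limit solves \eqref{eq:scalar}. As $t\to\infty$, this limit tends to the unique positive root of $1-f=(1-pf)^q$, and the associated curve tends to $\zeta$. Both $F_n(\infty)$ and $F_n^{\eta_n}(\infty)$ are at most $\zeta+o(1)$, so there is no late rise.

In the diffuse case, let $f=\varphi u_n$ or $f=\varphi\tilde u_n$, and put
\[
g=R_0Wf(t),\qquad\bar g=R_0Wf(\infty).
\]
Let $\approx$ denote equality up to an error that vanishes on average over the nodes, as $n\to\infty$ and then $t\to\infty$. Since the limiting mass converges as $t\to\infty$, we have $f(t)\approx1-e^{-g}$ and $f(\infty)\approx1-e^{-\bar g}$. The symmetry of $W$ gives $\sum_v\bar g_vf_v(t)=\sum_vg_vf_v(\infty)$. For $0\le g\le\bar g\le C$,
\[
\bar g(1-e^{-g})-g(1-e^{-\bar g})\ge c\,g^2(\bar g-g).
\]
Hence $g^2(\bar g-g)\approx0$.

By Proposition~\ref{prop:unique}(a), for every $\xi>0$ there is a time $t_1$ such that, for large $n$, $f(t_1)$ exceeds a positive constant outside a fraction $\xi$ of the nodes. Since $g\ge1-e^{-g}\approx f(t)\ge f(t_1)$, we conclude that $g\approx\bar g$. Thus $f(t)\approx f(\infty)$, and there is no late rise.
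\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
For every $A$ there are homogeneous networks with $rT<H$. In the diffuse case take $w_{yv}=1/n$, so that $\rho=0$. In the sparse case take typical random $d$-regular graphs, for which $\rho=2\sqrt{d-1}/d$ by \cite{Fri}.

On these networks $u^\eta$ is constant in space, and a centered limit as $\eta\to0$ solves \eqref{eq:scalar}. Conversely, any solution of the stated kind reaches $\eps_0$ by Lemma~\ref{lem:growth}, so a translate of it is a centered sequence. Proposition~\ref{prop:unique} gives uniqueness and the behavior at $-\infty$. For the last statement, repeat the preceding proof with $\tilde u_n\equiv f$.
\end{proof}

\section{Proof that the Threshold Is Sharp}

We build a tower of graphs, each of which covers the previous one. On all of them the epidemic grows at a rate less than $r$. Passing to a cover can only speed up an epidemic, so this slowness must show in the visible part of the curve on some graph in the tower.

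\subsection{The Networks}

By Marcus, Spielman and Srivastava \cite{MSS}, there are $b$-regular bipartite graphs $B_0=K_{b,b},B_1,B_2,\dots$ such that each is a $2$-lift of the previous one and has second eigenvalue at most $2\sqrt{b-1}$. Color the edges of $B_0$ properly with $b$ colors, and lift the coloring to every $B_j$.

Let $M$ be a large even integer, and choose $a$-regular graphs $X_1,\dots,X_b$ on $\{1,\dots,M\}$ as follows.
\begin{itemize}
\item In the sparse case, $a=d/b\ge b$, and the $X_i$ are typical independent random $a$-regular graphs. By \cite{Fri}, their nontrivial eigenvalues have modulus at most $2\sqrt{a-1}+o(1)$. Their union, as a multigraph, is locally tree-like as $M\to\infty$.
\item In the diffuse case, $a=M$, and each $X_i$ has the all-ones adjacency matrix. We put $d=bM$.
\end{itemize}
Define $G_{M,j}$ on $V(B_j)\times\{1,\dots,M\}$ by joining $(y,x)$ to $(y',x')$ when $yy'$ has color $i$ and $xx'\in X_i$. This is a simple $d$-regular graph on $n_j=2^{j+1}bM$ nodes, and we give each edge weight $1/d$. The graph $G_{M,j+1}$ covers $G_{M,j}$, and each $G_{M,j}$ covers the union of the $X_i$.

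On functions of $y$ alone, the adjacency matrix of $G_{M,j}$ acts as $a$ times that of $B_j$. On the orthogonal complement it vanishes in the diffuse case. In the sparse case its norm there is at most
\[
2b\sqrt{a-1}+o(1)\le2a\sqrt{b-1}+o(1).
\]
So every sequence $G_{M,j(M)}$ with $M\to\infty$ is a sequence of homogeneous networks with $\rho=2\sqrt{b-1}/b$.

\subsection{Slow Growth}

\begin{lemma}\label{lem:slow}
If $rT>H$, there are $r_1<r$ and $C$ such that an epidemic from one seed on $G_{M,j}$ satisfies $\EE|I(t)|\le CMe^{r_1t}$ for all $M$, $j$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $\hat G$ be the graph built in the same way from the colored $b$-regular tree. Lift each path from the seed to $\hat G$. Let $D$ be the distance in the tree between the projections of its two endpoints. Take two rays from the projection of the seed, with different first edges. Their Busemann functions $\psi_1,\psi_2$ satisfy $D=\max(\psi_1,\psi_2)$ at the endpoint.

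Each node of the tree has one neighbor where $\psi_i$ is smaller by one, and $b-1$ neighbors where it is larger by one. So, for $\alpha\ge0$, the function $(b-1)^{\alpha\psi_i}$ is an eigenfunction of the adjacency operator of $\hat G$, with eigenvalue
\[
\lambda(\alpha)=a\big((b-1)^{1+\alpha}+(b-1)^{-\alpha}\big).
\]
In the diffuse case, the sum of $(b-1)^{\alpha D}$ over all paths of length $k$ is therefore at most $2(dy(\alpha))^k$, where $y=\lambda/d$.

In the sparse case, the sums $S_k$ of the eigenfunction over non-backtracking paths satisfy $S_{k+1}=\lambda S_k-qS_{k-1}$ for $k\ge2$. So the sum of $(b-1)^{\alpha D}$ over these paths is at most $C(qy(\alpha))^k$, where $qy$ is the larger root of $z+q/z=\lambda$.

In both cases $y(0)=1$. Since $\lambda'(0)=a(b-2)\log(b-1)$, differentiation gives $y'(0)=H$.

A self-avoiding path of length $k$ transmits within time $t$ with probability at most $e^{\theta t}(\hat A(\theta)/q)^k$, for any $\theta>0$. In the diffuse case the same holds with $d$ in place of $q$. Choose $r'<r$ with $r'T>H$, and put $\theta=r+\alpha r'$. Then
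\[
\log\big(y(\alpha)\hat A(\theta)\big)=\alpha(H-r'T)+o(\alpha),
\]
which is negative for a small $\alpha>0$. Fix such an $\alpha$. The expected sum of $(b-1)^{\alpha D}$ over all self-avoiding paths that transmit within time $t$ is then at most $Ce^{\theta t}$.

At most $3M(b-1)^J$ nodes are endpoints of paths with $D\le J$. Hence
\[
\EE|I(t)|\le3M(b-1)^J+C(b-1)^{-\alpha J}e^{\theta t}.
\]
Take $r_1=\theta/(1+\alpha)<r$ and $(b-1)^J=e^{r_1t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We use the covering coupling of Benjamini and Schramm \cite{BS}. Epidemics from uniform seeds on a graph and on a cover can be coupled so that the cover has at least as many infected nodes at all times. To see this, attach to each node the random variables that govern its outgoing transmissions. In the sparse case, independent delays for the two directions of an edge give the same law, since only the first infected endpoint uses the edge. Lift the infection tree from the graph to the cover, and give each lifted node the variables of its projection. The lifted nodes are distinct, and each is infected no later than its projection.

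Take $a_0$ from Lemma~\ref{lem:stall}, and decrease it so that $2a_0<F(\infty)$ and $(1-2a_0)R_0>1$. Fix $r_2\in(r_1,r)$. For an integer $m$, put
\[
\delta=a_02^{-m},\qquad\Delta=\frac{m\log2}{r_2}.
\]
By Corollary~\ref{cor:hom}, $F$ rises from $\delta/2$ to $2a_0$ in time $(m\log2)/r+O(1)$. Fix $m$ so large that this time is less than $\Delta$. If $F_n$ is uniformly within $\delta/4$ of a translate of $F$, then $t_n(a_0)-t_n(\delta)\le\Delta$. It therefore suffices to find $c>0$ and, for each large $M$, a graph $G_{M,j}$ on which
\begin{equation}\label{eq:goal}
\PP\big(t_n(a_0)<\infty,\ t_n(a_0)-t_n(\delta)>\Delta\big)\ge c .
\end{equation}

Couple the epidemics on $G_{M,0},G_{M,m},G_{M,2m},\dots$ successively. On $G_{M,im}$, let $\mathsf s_i=t_n(\delta)$ and $\mathsf t_i=t_n(a_0)$. Since $\delta n_{im}=a_0n_{(i-1)m}$, the coupling gives $\mathsf s_i\le\mathsf t_{i-1}$.

There is $c_0>0$ with $\PP(\mathsf t_0<\infty)\ge c_0$ for all large $M$. In the sparse case this follows from \eqref{eq:tail}. In the diffuse case, $G_{M,0}$ is complete bipartite. Until a fraction $a_0$ is infected, the epidemic dominates a branching process whose offspring law converges to a mixed Poisson law with mean $(1-2a_0)R_0>1$.

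Lemma~\ref{lem:stall} holds for every sequence $G_{M,j(M)}$. By a diagonal argument, there are $\ell$ and $c'>0$ such that
\[
\PP(\mathsf s_i<\infty,\ \mathsf t_i>\mathsf s_i+\ell)\le e^{-c'n_{im}}\qquad\text{for all $i$ and all large $M$}.
\]
So, for large $M$, there is an event of probability at least $c_0/2$ on which all the $\mathsf t_i$ are finite and all the differences $D_i=\mathsf t_i-\mathsf s_i$ are at most $\ell$. On this event,
\[
\mathsf t_i\le\mathsf t_0+D_1+\dots+D_i .
\]

On the other hand, Lemma~\ref{lem:slow} gives $\PP(\mathsf t_i\le t)\le C2^{-im}e^{r_1t}$. By the Borel--Cantelli lemma, $\liminf_i\mathsf t_i/i\ge(m\log2)/r_1$ almost surely. On the event above, the indices with $D_i>\Delta$ therefore have lower density at least
\[
c_1=\frac{m\log2}\ell\Big(\frac1{r_1}-\frac1{r_2}\Big)>0 .
\]
By Fatou's lemma, some $i$ satisfies $\PP(\mathsf t_i<\infty,\ D_i>\Delta)\ge c_0c_1/4$. This constant does not depend on $M$, so \eqref{eq:goal} holds. \qed

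\section{Future Work}

Our sparse result is restricted to regular, locally tree-like graphs with independent edge delays. Unequal contact rates, short cycles and random infectious periods are covered only in the diffuse case. The main open problem is to find the analogue of $H$ for a general local limit, such as that of a preferential attachment or motif-based graph.

We have not treated the boundary case $rT=H$, and we prove sharpness only for the values of $\rho$ in Theorem~\ref{thm:sharp}. The algorithm predicts the shape of the curve but not the shift $\sigma$. It would be interesting to know which information determines the date of the peak.

\appendix
\section{Proof of Lemma~\ref{lem:mix}}\label{app}

Let $P=Q$ in the diffuse case, and let $P=W$ in the sparse case. This is a reversible chain on the nodes. Norms and inner products of functions on the nodes refer to its stationary law, which we also call $\pi$. Fix $\rho<\rho_1<\rho_2<1$, and take $n$ so large that the second eigenvalue of $P$ is at most $\rho_1$. For $s\in(1,2)$, put
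\[
\cosh z=1/\rho_2,\qquad\alpha=2/s-1,\qquad\Lambda=\frac{\cosh(\alpha z)}{\cosh z}\ge\rho_2 .
\]
Since $h(\rho_2)=2z\tanh z$, we have
\begin{equation}\label{eq:Lambda}
\log\Lambda=-(1-1/s)h(\rho_2)+o(s-1)\qquad\text{as }s\downarrow1 .
\end{equation}

\emph{Small sets.} Let $S$ be a set with $\pi(S)\le\rho_2-\rho_1$, and let $P_S$ be the restriction of $P$ to $S$. For $v$ supported on $S$,
\[
\langle v,Pv\rangle\le\rho_1\|v\|_2^2+(\pi v)^2\le\rho_2\|v\|_2^2 .
\]
Let $w\ge0$ be nonzero and supported on $S$, and put $v=w^{s/2}$. Draw a pair $(x,y)$ with probability $\pi(x)P(x,y)(v_x^2+v_y^2)/(2\|v\|_2^2)$, and let $\xi=|\log(v_x/v_y)|\in[0,\infty]$. By reversibility,
\[
\frac{\langle v,Pv\rangle}{\|v\|_2^2}=\EE\frac1{\cosh\xi},\qquad
\frac{\langle w^{s-1},Pw\rangle}{\|w\|_s^s}=\EE\frac{\cosh(\alpha\xi)}{\cosh\xi}.
\]
As a function of $\cosh\xi$, the quantity $\cosh(\alpha\xi)$ has derivative $\alpha\sinh(\alpha\xi)/\sinh\xi$. This derivative is decreasing, so the function is concave. If $\chi$ is concave, then so is $y\mapsto y\chi(1/y)$. Hence $\cosh(\alpha\xi)/\cosh\xi$ is a concave function of $1/\cosh\xi$, and it is also increasing. Jensen's inequality gives
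\[
\langle w^{s-1},Pw\rangle\le\Lambda\|w\|_s^s .
\]

Let $\Lambda'>\Lambda$, and let $g\ge0$ be supported on $S$. The spectral radius of $P_S$ is at most $\rho_2$. So the series $w=\sum_{j\ge0}\Lambda'^{-j-1}P_S^jg$ converges, and $\Lambda'w=P_Sw+g$. Pairing with $w^{s-1}$ and using H\"older's inequality, we get $\|w\|_s\le\|g\|_s/(\Lambda'-\Lambda)$. All terms of the series are nonnegative, so $\|P_S^kg\|_s\le C\Lambda'^k\|g\|_s$.

\emph{General functions.} Given a nonzero $g\ge0$ and $k\ge1$, let
\[
K=\frac{(k+1)\|g\|_1}{\rho_2-\rho_1},\qquad S=\bigcup_{j\le k}\{P^jg>K\}.
\]
Markov's inequality gives $\pi(S)\le\rho_2-\rho_1$. The functions $g_j=(P^jg-K)_+$, for $j\le k$, are supported on $S$ and satisfy $g_{j+1}\le P_Sg_j$. Thus $P^kg\le K+P_S^kg_0$, and
\begin{equation}\label{eq:LY}
\|P^kg\|_s\le C\Lambda'^k\|g\|_s+Ck\|g\|_1 .
\end{equation}
By \eqref{eq:Lambda}, for any $h'<h(\rho)$ we can take $\Lambda'=e^{-(1-1/s)h'}$, provided that $\rho_2$ is close to $\rho$ and $s$ is close to $1$. This proves (i) in the diffuse case.

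\emph{Non-backtracking walks.} In the sparse case, let $P_k$ be the operator that averages over the endpoints of non-backtracking paths of length $k$. Let $\mathcal R_m$ be the distance from its starting point of simple random walk on the $d$-regular tree after $m$ steps. Then
\[
P^m=\sum_j\PP(\mathcal R_m=j)\,P_j .
\]
By the law of large numbers, the first time at which $\mathcal R_m=k$ is $(1+o(1))kd/(d-2)$. So, for every $\xi>0$ and all large $k$, we have entrywise
\[
P_k\le2\sum_{|m-kd/(d-2)|\le\xi k}P^m .
\]
For $g\ge0$ on directed edges, let $\bar g(y)=\max_vg(y,v)$. Then $Q^kg(y,v)\le2P_k\bar g(y)$, and the norms of $g$ and $\bar g$ agree up to a factor $d$. Now \eqref{eq:LY} gives (i), on taking $\xi$ small and $h'$ close to $h(\rho)$.

\emph{Part (ii).} In the diffuse case this is the spectral gap. In the sparse case,
\[
\langle g,g-Qg\rangle_\pi=\tfrac12\sum_{x,x'}\pi(x)Q(x,x')\big(g(x)-g(x')\big)^2 .
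\]
Since $d\ge3$, the non-backtracking transitions at a node $v$ form a connected graph on the $2d$ directed edges at $v$. So the right side bounds, up to a constant, the mean square deviation of $g$ on these edges from their average $g^\circ(v)$. Each directed edge is counted at both of its endpoints. Hence the right side also bounds, up to a constant, the mean of $(g^\circ(y)-g^\circ(v))^2$ over the edges $yv$. The spectral gap of $W$ then bounds the variance of $g^\circ$, and with it the variance of $g$. \qed

\end{document}
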